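\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,esint}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\fV}{\mathfrak V}
\newcommand{\fW}{\mathfrak W}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}

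\title[Localization rates for weighted nonlocal operators]{Localization rates for weighted nonlocal $p$-Laplacians in semi-supervised learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the weighted nonlocal $p$-Dirichlet energies that Du and Scott proposed for semi-supervised learning. We characterize well-posedness for arbitrary bounded domains and closed labeled sets, and we quantify the convergence to the local problem as the horizon $\delta$ vanishes. No regularity of the domain or of the solution is assumed. For every $p\in(1,\infty)$ the minimum values converge at the optimal rate $\delta^2$, and the minimizers converge locally uniformly at the rate $\delta\log(1/\delta)$. For $p=2$ the minimizers converge in $L^2$ at the optimal rate $\delta^2$. In the plane, with a smooth localization function, the optimal exponent of uniform convergence is $\min\{2,1+\alpha_p\}$, where $\alpha_p$ is the Iwaniec--Manfredi exponent. In particular, second-order uniform convergence fails for every $p>2$.
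\end{abstract}

\maketitle

\section{Introduction}

Semi-supervised learning extends labels given on a small set $\Gamma$ to a large set of unlabeled data. Graph-based methods do this by minimizing a discrete Dirichlet energy. When labels are scarce, the minimizers can degenerate into constants with spikes at the labeled points. Two known remedies are to raise the exponent $p$ of the energy \cite{ST} and to insert a weight such as $\dist(x,\Gamma)^{-\beta}$ \cite{CS}.

Du and Scott \cite{DS} combined these remedies in a nonlocal continuum model. It uses heterogeneous localization \cite{TD,SD}: the range of interaction is $\delta$ times the distance to the boundary. For a finite set $\Gamma$ in a Lipschitz domain and $d-p<\beta<d$, they proved that the problem has a unique solution, and that this solution converges in a weighted $L^p$ space to the solution of a local problem as $\delta\to0$. They obtained similar results when $\Gamma$ is a Lipschitz manifold. Their proof is by compactness and gives no rate. They left open both the rate of convergence and the treatment of general labeled sets.

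The rates that we know of for heterogeneous localization concern the linear, unweighted problem. Chang, Liang and Qiao \cite{CLQ} obtained second order in one dimension for $H^4$ solutions. Han, Scott and Tian \cite{HST} proved, under assumptions on the boundary, that the error is $O(\delta)$ in the energy norm and $O(\delta^2)$ in $L^2$ when the local solution belongs to $H^2(\Omega)$. For a constant horizon and strongly convex $C^2$ integrands, the second-order behavior of the energy was studied in \cite{CNP}. These results do not apply to the learning problem, whose solutions can be singular at the labeled points and, when $p\neq2$, at their critical points.

This paper gives rates for all $p$, on any bounded domain and for any closed labeled set. The generality is possible because the horizon is at most a fixed fraction of the distance to the boundary, so that only interior estimates are needed. For $p>2$, convexity alone leads to the rate $\delta^{2/p}$. We go past it by showing that the energy of the error decays geometrically across the level sets of the error.

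\subsection{The variational problem}

Let $d\ge1$ and $1<p<\infty$. Let $\Omega\subset\R^d$ be bounded, open and connected, and let $\Gamma\subset\partial\Omega$ be closed. Labeled points inside a domain are thus regarded as punctures. (If $d=1$, each resulting interval is treated separately.) Given a localization function $\eta$, a weight $w$ and a kernel $\rho$, put
\[
h=\delta\eta,\qquad Dv(x,z)=\frac{v(x+h(x)z)-v(x)}{h(x)},
\]
and define
\[
\cE_\delta(v)=\frac1p\int_\Omega\int_{\R^d}w(x)\rho(|z|)\,|Dv(x,z)|^p\,dz\,dx\quad(\delta>0),\qquad
\cE_0(v)=\frac1p\int_\Omega w|\nabla v|^p\,dx.
\]
For $\delta\ge0$, let $\fW_\delta$ be the space of $v\in L^p_{loc}(\Omega)$ of finite energy. Its norm is $\cE_\delta(v)^{1/p}+\|v\|_{L^p(U_0)}$, where $U_0\Subset\Omega$ is a fixed ball. Let $\fV_\delta$ be the closure in $\fW_\delta$ of the functions that vanish near $\Gamma$. The labels are given by a function $g\in\fW_0\cap L^\infty(\Omega)$, and the problem is:
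\begin{equation}\label{eq:problem}
\text{Minimize }\cE_\delta(v)\text{ over }v\in g+\fV_\delta .
\end{equation}
We write $m_\delta$ for the minimum value and $u_\delta$ for the minimizer, and we set $u=u_0$.

\subsection{Assumptions on the localization, the weight and the kernel}

Throughout the paper:
\begin{itemize}
\item $\eta$ is $1$-Lipschitz and $0<\eta\le\dist(\cdot,\partial\Omega)$ in $\Omega$;
\item $w>0$ is locally Lipschitz in $\Omega$, and $\eta|\nabla w|\le\Lambda w$ for a constant $\Lambda$;
\item $\rho\ge0$ is bounded, nonincreasing and supported in $[0,1]$, and $\int\rho(|z|)|z_1|^p\,dz=1$.
\end{itemize}
We fix $c_\rho\in(0,1]$ with $\rho(c_\rho)>0$. The weight $w=\dist(\cdot,\Gamma)^{-\beta}$ is allowed for every closed $\Gamma\ne\emptyset$ and every $\beta\in\R$.

By the \emph{model setting} we mean that of \cite{DS}. There $\Omega=\Omega^*\setminus\Gamma$, where $\Omega^*$ is a Lipschitz domain and $\Gamma\subset\overline{\Omega^*}$ is finite and nonempty. Further, $\eta=\dist(\cdot,\partial\Omega)$ and $w=\gamma^{-\beta}$, where $\gamma>0$ is smooth off $\Gamma$ and equals $\dist(\cdot,\Gamma)$ near $\Gamma$. The function $g$ is smooth and is constant near each labeled point.

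\subsection{Main results}

The first result gives the exact range of well-posedness.

\begin{theorem}\label{thm:wp}
Let $0\le\delta\le1/3$. Problem \eqref{eq:problem} has a unique solution if and only if $1\notin\fV_0$. In the model setting this holds if and only if $\beta>d-p$. In that case
\[
\lim_{r\to0}\fint_{B(x_0,r)\cap\Omega}|u_\delta-g(x_0)|^p=0\qquad\text{for }x_0\in\Gamma,
\]
and $u_\delta$ is the solution of \cite{DS} when $\beta<d$. If $\beta\le d-p$, every constant is a solution.
\end{theorem}

The condition $1\notin\fV_0$ says that $\Gamma$ has positive capacity, and we assume it from now on. The restriction $\beta<d$ in \cite{DS} comes from requiring $u_\delta\in L^p(\Omega;w)$. It is also absent from the local theory for $p=2$ in \cite{CS}.

Call a measurable set $U\subset\Omega$ \emph{admissible} if $\|v\|_{L^p(U;w)}\le C_U\cE_0(v)^{1/p}$ for all $v\in\fV_0$. Every $U\Subset\Omega$ is admissible, and in the model setting so is $U=\Omega$.

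\begin{theorem}\label{thm:energy}
There are $\delta_0,C>0$, depending only on $d,p,\Lambda,\rho$, such that for $\delta\le\delta_0$
\[
|m_\delta-m_0|\le C\delta^2m_0,\qquad \cE_\delta(u_\delta-u)^{1/p}\le C\delta^{\min\{1,2/p\}}m_0^{1/p}.
\]
If $p=2$ and $U$ is admissible, then $\|u_\delta-u\|_{L^2(U;w)}\le C'\delta^2m_0^{1/2}$, where $C'$ depends also on $C_U$ and on the diameter of $\Omega$.
\end{theorem}

\begin{theorem}\label{thm:uniform}
Let $U\Subset\Omega$, and let $U'$ be admissible with $\int_{U'}w<\infty$. There is $C$, independent of $\delta$, such that for all small $\delta$
\[
\|u_\delta-u\|_{L^\infty(U)}+\|u_\delta-u\|_{L^p(U';w)}\le C\delta\log(1/\delta).
\]
\end{theorem}

Taking $U'=\Omega$ gives a rate in the convergence theorem \cite[Theorem 1.2]{DS}, over its whole range of parameters. In the plane we can identify the exact exponent. Set
\[
\alpha_p=\frac{2}{\sqrt{p^2+12p-12}-p},\qquad s_p=\min\{2,1+\alpha_p\}.
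\]
Then $s_p=2$ for $p\le2$, $s_p<2$ for $p>2$, $s_p\le3/2$ for $p\ge7$, and $s_p\to4/3$ as $p\to\infty$.

\begin{theorem}\label{thm:plane}
Let $d=2$, and suppose that $w\in C^3(\Omega)$ with $\eta^j|\nabla^jw|\le\Lambda w$ for $j\le3$. Assume one of the following:
\begin{enumerate}[(a)]
\item $\eta\in C^2(\Omega)$, $\eta|\nabla^2\eta|\le\Lambda$, and $s<s_p$;
\item $\eta=\dist(\cdot,\partial\Omega)$ and $s<\min\{s_p,3/2\}$.
\end{enumerate}
Then Theorem~\ref{thm:uniform} holds with $C\delta^s$ on the right-hand side.
\end{theorem}

On any domain, a small multiple of the regularized distance \cite[Chapter VI]{Stein} is a localization function as in (a). Case (b) includes the planar model setting. The last theorem shows that the exponents are sharp.

\begin{theorem}\label{thm:lower}
There are examples in which the following hold for some $c>0$, some $U\Subset\Omega$ and all small $\delta$.
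\begin{enumerate}[1)]
\item For each $p$, in the model setting with $d=1$: $m_\delta\le m_0-c\delta^2$.
\item For each $p\le2$, with $d=2$, $w=1$ and $\eta$ as in (a): $\|u_\delta-u\|_{L^\infty(U)}\ge c\delta^2$. For $p=2$ the same bound holds in $L^1(U)$, also with $\eta=\dist(\cdot,\partial\Omega)$.
\item For each $p>2$, with four labeled points in a disc, $w=1$ and any $\eta$: $\|u_\delta-u\|_{L^\infty(U)}\ge c\delta^{1+\alpha_p}$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:open}
The optimal exponent of uniform convergence in the plane is therefore $s_p$: for all $p$ in case (a), and for $p\ge7$ in case (b). We do not determine it in case (b) for $p<7$, nor for $d\ge3$, and we do not decide the endpoint $s=s_p$.
\end{remark}

Several tools are borrowed. The boundary-localized convolution comes from \cite{SD,DS}, the flux representation goes back to Noll \cite{Noll}, and the shifted functions $\varphi_s$ are those of \cite{DE}. For $p=2$ we use a duality argument with the local dual problem, as in \cite{HST}. The level-set argument combines Stampacchia's truncations with a weighted estimate of second derivatives, an idea suggested by Evans' adjoint method \cite{Evans}. The planar result rests on the work of Iwaniec and Manfredi \cite{IM}. We make their result quantitative by compactness, as is done for regularity estimates in \cite{MSTU}.

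\subsection{Organization of the paper}

Section~\ref{sec:spaces} treats the function spaces and proves Theorem~\ref{thm:wp}. Section~\ref{sec:local} collects estimates for the local minimizer, and Section~\ref{sec:cons} estimates its residual in the nonlocal equation. Theorems~\ref{thm:energy}, \ref{thm:uniform}, \ref{thm:plane} and \ref{thm:lower} are proved in Sections~\ref{sec:energy}, \ref{sec:uniform}, \ref{sec:plane} and \ref{sec:lower}, respectively.

\section{Weighted function spaces}\label{sec:spaces}

We abbreviate $\rho=\rho(|z|)$ and $B_n(x)=B(x,nh(x))$. If $n\delta\le1/2$, then $\eta$ and $w$ vary by factors $1+O(n\delta)$ on $B_n(x)$, and Tonelli's theorem gives
\begin{equation}\label{eq:tonelli}
\int_\Omega w(x)\fint_{B_n(x)}F\,dy\,dx\approx\int_\Omega wF\qquad\text{for }F\ge0 .
\end{equation}
Extend $h$ by zero to a $\delta$-Lipschitz function on $\R^d$. For $|z|\le1$ and $t\in[0,1]$, the map $x\mapsto x+th(x)z$ is then a bi-Lipschitz bijection of $\R^d$ fixing $\R^d\setminus\Omega$. So it maps $\Omega$ onto itself, with Jacobian $1+t\nabla h\cdot z=1+O(\delta)$.

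Fix a mollifier $\psi_0\ge0$ supported in $B(0,c_\rho)$, and put $Kv(x)=\int\psi_0(z)v(x+h(x)z)\,dz$. The kernel $h(x)^{-d}\psi_0((y-x)/h(x))$ has integral one, and its gradient in $x$ is $O(h^{-d-1})$. Hence $Kv$ is locally Lipschitz and, for every constant $c$,
\begin{equation}\label{eq:K0}
h|\nabla Kv|(x)+|Kv(x)-c|\le C\fint_{B_{c_\rho}(x)}|v-c| .
\end{equation}
The choice $c=v(x)$ gives
\begin{equation}\label{eq:K}
|\nabla Kv|+\frac{|v-Kv|}{h}\le C\int\rho\,|Dv(\cdot,z)|\,dz .
\end{equation}

\begin{lemma}\label{lem:spaces}
Let $0<\delta\le1/3$.
\begin{enumerate}[1)]
\item $\cE_\delta(v)\le C\cE_0(v)$ and $\cE_0(Kv)\le C\cE_\delta(v)$. Moreover $\fV_0\subset\fV_\delta$ and $K\fV_\delta\subset\fV_0$.
\item $\fW_\delta$ is a reflexive Banach space. If $v_k\in\fV_\delta$ have bounded energies and $v_k\to v$ in $L^p_{loc}$, then $v\in\fV_\delta$. The same holds for $\delta=0$.
\item If $U$ is admissible, then $\|v\|_{L^p(U;w)}\le C\cE_\delta(v)^{1/p}$ on $\fV_\delta$, with $C$ independent of $\delta$.
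\end{enumerate}
\end{lemma}

\begin{proof}
The first inequality follows from $Dv=\int_0^1\nabla v(x+thz)\cdot z\,dt$ and the change of variables above. The second follows from \eqref{eq:K}. By \eqref{eq:K} and the Poincar\'e inequality for $Kv$, the norm of $\fW_\delta$ controls the $L^p$ norm on every compact set. So $K:\fW_\delta\to\fW_0$ is bounded. It preserves vanishing near $\Gamma$, and this proves 1). It also follows that $\fW_\delta$ is isomorphic to a closed subspace of an $L^p$ space, in which $\fV_\delta$ is weakly closed. This gives 2). For 3), write $v=Kv+(v-Kv)$ and use \eqref{eq:K}.
\end{proof}

Part 2) shows that $f(v)\in\fV_\delta$ if $v\in\fV_\delta$ and $f$ is Lipschitz with $f(0)=0$. It also shows that $g+\fV_\delta$ is stable under truncation at the bounds of $g$, and that the product of bounded functions from $\fV_0$ and $\fW_0$ lies in $\fV_0$.

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
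If $1\in\fV_0\subset\fV_\delta$, adding a constant to a minimizer gives another minimizer. Suppose $1\notin\fV_0$. Then $\|v\|_{L^p(U_0)}^p\le C\cE_0(v)$ on $\fV_0$, since otherwise a normalized sequence in $\fV_0$ would converge to a nonzero constant. So every $U\Subset\Omega$ is admissible, and $\cE_\delta^{1/p}$ is an equivalent norm on $\fV_\delta$ by Lemma~\ref{lem:spaces}. Existence follows from the direct method, and uniqueness from strict convexity.

Now consider the model setting. If $\beta\le d-p$, take the cutoff that equals $1$ for $\gamma<r^2$, vanishes for $\gamma>r$, and is linear in $\log\gamma$ in between. Its energy is $O(|\log r|^{1-p})$. Hence $1\in\fV_0$ and $g\in\fV_0$, so every constant is a solution.

If $\beta>d-p$, the Hardy inequality $\int w\gamma^{-p}|v|^p\le C\cE_0(v)$ holds for functions vanishing near $\Gamma$ \cite[Theorem 2.5]{DS}, and therefore on $\fV_0$. It fails for $v=1$, so $1\notin\fV_0$. It also shows that $\Omega$ is admissible. By \eqref{eq:K} and $h\le C\gamma$, it extends to $\fV_\delta$ with $\cE_\delta$ on the right. Applied to $u_\delta-g$, it bounds the average in the statement by $Cr^{\beta+p-d}$.

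Conversely, let $v\in\fW_\delta$ satisfy $\int w\gamma^{-p}|v|^p<\infty$. Take cutoffs $\chi_k$ that vanish near $\Gamma$, equal $1$ for $\gamma>1/k$, and satisfy $|\nabla\chi_k|\le C/\gamma$. Then $\chi_kv\to v$ in $\fW_\delta$ by dominated convergence. So $\fV_\delta$ is the space of variations used in \cite[Section 4]{DS}.
\end{proof}

\section{Estimates for the local minimizer}\label{sec:local}

From now on $\delta\le10^{-3}$ and $q=\min\{p,2\}$. We normalize $0\le g\le1$, so that $0\le u,u_\delta\le1$ by truncation. In Sections~\ref{sec:local}--\ref{sec:energy}, constants depend only on $d,p,\Lambda,\rho$ unless stated otherwise. Put
\[
\sigma=w|\nabla u|^{p-2}\nabla u,\qquad V=|\nabla u|^{(p-2)/2}\nabla u,\qquad \cH=\eta^2|\nabla V|^2+|\nabla u|^p .
\]
Then $\int\sigma\cdot\nabla\phi=0$ for $\phi\in\fV_0$. We use two classical interior estimates \cite{DiB,Tol,Man}. First, there is $\alpha>0$ such that for $B=B(x,r)$ with $r\le\eta(x)/2$, and for $0<\theta<1$,
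\begin{equation}\label{eq:C1}
\sup_{\theta B}|\nabla u|+r^\alpha[\nabla u]_{C^\alpha(\theta B)}\le C_\theta\min\Big\{\frac1r\osc_Bu,\ \Big(\fint_B|\nabla u|^p\Big)^{1/p}\Big\}.
\end{equation}
In particular $\eta|\nabla u|\le C$. Second, $V\in W^{1,2}_{loc}$, and for compactly supported Lipschitz $\chi$,
\[
\int w\chi^2|\nabla V|^2\le C\int w\big(|\nabla\chi|^2+\chi^2\eta^{-2}\big)|\nabla u|^p .
\]
This is obtained by differentiating the regularized equation in $x_i$ and testing with $\chi^2\partial_iu$. Take $\chi=\zeta(\eta-1/k)_+$ with $\zeta$ locally Lipschitz, let $k\to\infty$, and use $\eta|\nabla u|\le C$. This gives
\begin{equation}\label{eq:H2}
\int w\zeta^2\cH\le C\,\cI(\zeta),\qquad
\cI(\zeta):=\int w\Big(\eta^{2-q}|\nabla u|^{p-q}|\nabla\zeta|^2+\zeta^2|\nabla u|^p\Big).
\end{equation}
In particular $\int w\cH\le Cm_0$.

The size and the relative oscillation of $\nabla u$ at the scale of the horizon are measured by
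\[
M_n(x)=\sup_{B_n(x)}|\nabla u|,\qquad \omega_n(x)=\frac1{M_n(x)}\osc_{B_n(x)}\nabla u ,
\]
with $\omega_n=0$ if $M_n=0$. We write $M=M_{12}$ and $\omega=\omega_{12}$, and we fix the threshold $\bar\omega=1/(16\sqrt d)$.

\begin{lemma}\label{lem:osc}
For every $x\in\Omega$ we have $M^p(\omega+\delta)^2\le C\delta^2\fint_{B_{48}(x)}\cH$.
\end{lemma}

\begin{proof}
Let $P=\fint_{B_{48}}|V|^2$ and $P'=h^2\fint_{B_{48}}|\nabla V|^2$. By \eqref{eq:C1}, $M^p\le CP$. Since $\omega\le2$, the claim follows if $P'\ge cP$, for any fixed $c>0$.

Suppose $P'<cP$ with $c$ small. By Poincar\'e's inequality and the H\"older bound in \eqref{eq:C1}, there is $\xi\ne0$ with $|\nabla u-\xi|\le|\xi|/2$ in $B_{24}$. There each $\partial_iu$ solves a uniformly elliptic equation $\dive(A\nabla\partial_iu)=\dive f$ with $|f|\le C|\xi|/\eta$. Apply the local boundedness estimate \cite[Theorem 8.17]{GT} to $\partial_iu$ minus its mean. It gives
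\[
\osc_{B_{12}}\nabla u\le Ch\Big(\fint_{B_{24}}|\nabla^2u|^2\Big)^{1/2}+C\delta|\xi| .
\]
The claim follows, because $|\xi|^{p-2}|\nabla^2u|^2\approx|\nabla V|^2$ in $B_{24}$.
\end{proof}

\section{Consistency of the nonlocal operator}\label{sec:cons}

\subsection{Elementary estimates}

Let $a(t)=|t|^{p-2}t$, and let $\varphi_s(t)=(s+t)^{p-2}t^2$ for $s,t\ge0$. The function $\varphi_s(t)/t$ increases with $t$. Also $\varphi_s(2t)\le C\varphi_s(t)$, and $\varphi_s(\kappa t)\le\kappa^q\varphi_s(t)$ for $0<\kappa\le1$. For real $s,t$,
\begin{equation}\label{eq:mono}
\big(a(s+t)-a(s)\big)t\approx\varphi_{|s|}(|t|),\qquad |s+t|^p-|s|^p-pa(s)t\le C\varphi_{|s|}(|t|).
\end{equation}
If $0\le\ve\le C$ and $t\ge s\ve/\kappa$, the monotonicity of $\varphi_s(t)/t$ gives
\begin{equation}\label{eq:young0}
s^{p-1}\ve\,t\le C\kappa^{q-1}\varphi_s(t).
\end{equation}
Consequently, for all $t\ge0$,
\begin{equation}\label{eq:young}
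s^{p-1}\ve\,t\le C\kappa^{q-1}\varphi_s(t)+\kappa^{-1}s^p\ve^2 .
\end{equation}

\subsection{The residual}

The residual of $u$ is $\cR(\phi)=\iint w\rho\,a(Du)D\phi\,dz\,dx$. Given $y$, $t$ and $z$, let $x'$ solve $x'+th(x')z=y$, and define
\begin{gather*}
S(y,t,z)=\frac{w(x')\,a(Du(x',z))}{1+t\nabla h(x')\cdot z},\qquad
J(y)=\int_0^1\!\!\int\rho\,z\,S(y,t,z)\,dz\,dt,\\
L(y)=\int\rho\Big[\frac{h(y)}{h(x')}S(y,1,z)-S(y,0,z)\Big]dz,\qquad\text{where }x'=x'(y,1,z).
\end{gather*}
By change of variables, $\cR(\phi)=\int J\cdot\nabla\phi$ if $\phi\in\fW_0$, and $\cR(\phi)=\int L\phi/h$ if $\phi/h\in L^p(\Omega;w)$. Hence, for $\phi\in\fW_\delta$,
\begin{equation}\label{eq:split}
\cR(\phi)-\int\sigma\cdot\nabla K\phi=\int(J-\sigma)\cdot\nabla K\phi+\int L\,\frac{\phi-K\phi}{h}.
\end{equation}
If $\phi\in\fV_\delta$, the integral on the left vanishes. Differentiating the identity $\int\rho|\xi\cdot z|^p=|\xi|^p$ in $\xi$ shows that
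\begin{equation}\label{eq:sigma}
\sigma=w\int\rho\,z\,a(\nabla u\cdot z)\,dz .
\end{equation}

\begin{lemma}\label{lem:first}
For every $x$ we have $|J-\sigma|+|L|\le C\,(wM^{p-1}(\omega+\delta))(x)$ a.e.\ in $B_1(x)$.
\end{lemma}

\begin{proof}
Let $y\in B_1(x)$ and $\xi=\nabla u(y)$. The segment from $x'$ to $x'+h(x')z$ lies in $B_4(x)$, so $|Du(x',z)-\xi\cdot z|\le\omega M$. If $\omega>1/2$ the claim is trivial. Otherwise $|\xi|\approx M$, and
\[
\int\rho\,|a(Du(x',z))-a(\xi\cdot z)|\,dz\le CM^{p-1}\omega .
\]
Here we used \eqref{eq:mono} and, for $p<2$, the local integrability of $|z_1|^{p-2}$. The ratios $w(x')/w(y)$ and $h(y)/h(x')$ and the Jacobian are $1+O(\delta)$. So replacing $S$ by $w(y)a(\xi\cdot z)$, and $h(y)/h(x')$ by $1$, costs $O(wM^{p-1}(\omega+\delta))$. This replacement turns $J$ into $\sigma$ and $L$ into $0$.
\end{proof}

Define the \emph{relative truncation error} by
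\[
\ve(x)=1\quad\text{if }\omega(x)>\bar\omega,\qquad
\ve(x)=\frac{\esssup_{B_1(x)}(|J-\sigma|+|L|)}{w(x)M(x)^{p-1}}\quad\text{otherwise},
\]
with $\ve=0$ if $M=0$. By Lemmas~\ref{lem:osc} and \ref{lem:first}, $\ve\le C$ and
\begin{equation}\label{eq:eps}
|J-\sigma|+|L|\le C\,(wM^{p-1}\ve)(x)\ \text{ in }B_1(x),\qquad M^p\ve^2\le C\delta^2\fint_{B_{48}(x)}\cH .
\end{equation}

\subsection{Coercivity}

For a function $\phi$ and a base point $x$, put $\Delta_\phi(y,y')=|\phi(y)-\phi(y')|/h(x)$. Let $\langle\,\cdot\,\rangle_n$ denote the average over $(y,y')\in B_n(x)\times B_n(x)$. Define
\[
G_\phi(y)=\int\rho\,\varphi_{|Du|}(|D\phi|)(y,z)\,dz,\qquad \cG(\phi)=\int wG_\phi .
\]
For $p>2$, the integrand of $G_\phi$ degenerates in the directions orthogonal to $\nabla u$. The next lemma removes this degeneracy.

\begin{lemma}\label{lem:chain}
Let $n\in\{3,50\}$. If $\omega_{4n}(x)\le\bar\omega$, then
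\[
\big\langle\varphi_{M_{4n}}(\Delta_\phi)\big\rangle_n\le C\fint_{B_{2n}(x)}G_\phi .
\]
For arbitrary $x$, the same bound holds with the factor $\one_{\{\Delta_\phi\ge M_{4n}\}}$ inserted on the left.
\end{lemma}

\begin{proof}
Tile $\R^d$ by cubes of side $\ell=c_\rho h(x)/(8\sqrt d)$, with the first axis parallel to $\nabla u(x)$. Call two cubes linked if their centers differ by $\ell(k_1,k')$ with $|k_1|\in\{2,3\}$ and $|k'|_\infty\le1$. Cubes sharing a face are joined by two links. So any two cubes meeting $B_n(x)$ are joined by a chain of at most $C$ links inside $B_{2n}(x)$.

Points $y,y'$ in linked cubes satisfy $|y_1-y_1'|\ge\ell$ and $|y-y'|\le4\sqrt d\,\ell\le c_\rho h(y)$. On such pairs we claim that $\varphi_m\le C\varphi_{|Du|}$ for a suitable $m$:
\begin{itemize}
\item If $p\le2$, take $m=M_{4n}$, since $|Du|\le M_{4n}$.
\item If $p>2$ and $\omega_{4n}\le\bar\omega$, take $m=M_{4n}$, since $|u(y)-u(y')|\ge M_{4n}\ell/2$.
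\item In the remaining case take $m=0$.
\end{itemize}
Now use $\varphi_m(t+t')\le C(\varphi_m(t)+\varphi_m(t'))$ along each chain, and average over the intermediate points. This gives $\langle\varphi_m(\Delta_\phi)\rangle_n\le C\fint_{B_{2n}}G_\phi$. In the third case we conclude by noting that $\varphi_{M_{4n}}(t)\le C\varphi_0(t)$ for $t\ge M_{4n}$.
\end{proof}

Let $e=u_\delta-u\in\fV_\delta$, and define
\[
\widetilde\cG(\phi)=\int w\,\big\langle\varphi_M(\Delta_\phi)\big\rangle_3,\qquad
\theta_\phi(x)=\frac{|\{\phi\neq0\}\cap B_3(x)|}{|B_3(x)|},\qquad
\cA(\phi)=\int wM^p\ve^2\theta_\phi .
\]
By \eqref{eq:eps}, \eqref{eq:tonelli} and \eqref{eq:H2}, $\cA(\phi)\le C\delta^2m_0$ for every $\phi$. The following proposition bounds the energy of any truncation of $e$ by the truncation error on its support.

\begin{proposition}\label{prop:local}
Let $\phi=f(e)$, where $f$ is nondecreasing and $1$-Lipschitz with $f(0)=0$. Then
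\[
\cG(\phi)+\widetilde\cG(\phi)+|\cR(\phi)|\le C\cA(\phi),\qquad \cE_\delta(\phi)\le C\cA(\phi)^{q/2}m_0^{1-q/2}.
\]
\end{proposition}

\begin{proof}
We have $\phi\in\fV_\delta$, and $D\phi$ lies between $0$ and $De$. The equation for $u_\delta$ and \eqref{eq:mono} give
\[
-\cR(\phi)=\iint w\rho\,\big(a(Du+De)-a(Du)\big)D\phi\ge c\,\cG(\phi).
\]
Pairs with $\Delta_\phi\neq0$ have relative measure at most $2\theta_\phi$. So \eqref{eq:split}, \eqref{eq:K}, \eqref{eq:tonelli}, \eqref{eq:eps} and \eqref{eq:young} give
\[
|\cR(\phi)|\le C\int wM^{p-1}\ve\,\langle\Delta_\phi\rangle_3\le C\kappa^{q-1}\widetilde\cG(\phi)+C\kappa^{-1}\cA(\phi).
\]
Next apply Lemma~\ref{lem:chain} with $n=3$. The pairs it does not cover have $\Delta_\phi<M$ and $\ve=1$, and they contribute at most $CM^p\ve^2\theta_\phi$. Hence $\widetilde\cG(\phi)\le C\cG(\phi)+C\cA(\phi)$. All these quantities are finite, so a small $\kappa$ gives the first estimate.

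For $p\ge2$ we have $\cE_\delta(\phi)\le\cG(\phi)$. For $p<2$, H\"older's inequality gives
\[
\cE_\delta(\phi)\le C\cG(\phi)^{p/2}\big(\cE_\delta(u)+\cE_\delta(e)\big)^{1-p/2},
\]
and $\cE_\delta(u)+\cE_\delta(e)\le Cm_0$ by Lemma~\ref{lem:spaces} and the minimality of $u_\delta$.
\end{proof}

\section{Rates for the energy}\label{sec:energy}

\begin{lemma}\label{lem:expand}
$|\cE_\delta(u)-\cE_0(u)|\le C\delta^2\int w\cH$.
\end{lemma}

\begin{proof}
Let $F_z=|\nabla u\cdot z|^p$ and $\Pi(t)=\iint w(x)\rho\,F_z(x+th(x)z)\,dz\,dx$. Then $\Pi(0)=p\cE_0(u)$. By convexity and \eqref{eq:mono}, both used at $s=\nabla u(x)\cdot z$,
\[
0\le\int_0^1F_z(x+thz)\,dt-|Du(x,z)|^p\le C\varphi_{|\nabla u(x)\cdot z|}(\omega M).
\]
The integral of the right side against $\rho\,dz$ is at most $CM^p\omega^2$, as in Lemma~\ref{lem:first}. By Lemma~\ref{lem:osc},
\[
\Big|\int_0^1\Pi(t)\,dt-p\cE_\delta(u)\Big|\le C\delta^2\int w\cH .
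\]
Since $F_z=|V|^{2-p}|V\cdot z|^p$, we have $F_z\in W^{1,1}_{loc}$ and $|\nabla F_z|\le C|V||\nabla V|$. Differentiating and changing variables,
\[
\Pi'(t)=\iint\rho\,w(y)h(y)\big(1+O(\delta)\big)\,z\cdot\nabla F_z(y)\,dz\,dy .
\]
The leading term is odd in $z$ and integrates to zero. So $|\Pi'(t)|\le C\delta^2\int w\eta|V||\nabla V|\le C\delta^2\int w\cH$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
By convexity and Proposition~\ref{prop:local},
\[
0\le\cE_\delta(u)-m_\delta\le-\cR(e)\le C\delta^2m_0 .
\]
With Lemma~\ref{lem:expand} this gives the first estimate. The second is Proposition~\ref{prop:local} with $\phi=e$.

Let $p=2$. Write $(\cdot,\cdot)_\delta$ for the bilinear form of $2\cE_\delta$, and put $\|v\|_*^2=\int w(|\nabla v|^2+\eta^2|\nabla^2v|^2)$. The fundamental theorem of calculus gives, for $t,t'\in[0,1]$,
\[
\iint w\rho\,|\nabla v(x+thz)-\nabla v(x+t'hz)|^2\,dz\,dx\le C\delta^2\|v\|_*^2 .
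\]
We use this in place of the pointwise oscillation bounds in Lemmas~\ref{lem:first} and \ref{lem:expand}, with $v$ in place of $u$. It bounds $J-\sigma$ and $L$ by $C\delta\|v\|_*$ in $L^2(\Omega;1/w)$, and $|\cE_\delta(v)-\cE_0(v)|$ by $C\delta^2\|v\|_*^2$. By \eqref{eq:split} and by polarization,
\[
|(v,\phi)_\delta-(v,K\phi)_0|\le C\delta\|v\|_*\cE_\delta(\phi)^{1/2},\qquad
|(v,u)_\delta-(v,u)_0|\le C\delta^2\|v\|_*\|u\|_* .
\]
Let $X=\|e\|_{L^2(U;w)}$, and let $v\in\fV_0$ solve $(v,\phi)_0=\int_Uwe\phi$ for all $\phi\in\fV_0$. Admissibility and the interior $H^2$ estimate, with the cutoffs $(\eta-1/k)_+$, give $\|v\|_*\le C'X$. Since $(v,u_\delta)_\delta=(v,u)_0=0$,
\[
X^2=\int_Uwe\,(e-Ke)+\big[(v,Ke)_0-(v,e)_\delta\big]+\big[(v,u)_0-(v,u)_\delta\big].
\]
We know that $\cE_\delta(e)\le C\delta^2m_0$ and $\|u\|_*^2\le Cm_0$. So each of the three terms is at most $C'\delta^2m_0^{1/2}X$.
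\end{proof}

\section{Uniform convergence}\label{sec:uniform}

From here on, constants may depend on all the data except $\delta$. Fix $N=2d+8p$. For a function $\zeta$, put $E_\zeta=\{x:\zeta\ge1/2\text{ on }B_{48}(x)\}$. Theorems~\ref{thm:uniform} and \ref{thm:plane} both follow from the next criterion.

\begin{proposition}\label{prop:levels}
Suppose that for each small $\delta$ there is $\tau_0\in[\delta^2,C\delta]$ with the following properties.
\begin{enumerate}[\upshape(H1)]
\item At every point, $hM\ve\le\tau_0$. Moreover $hM_{200}\le\tau_0$ wherever $\omega_{200}>\bar\omega$.
\item For every locally Lipschitz $\zeta:\Omega\to[0,1]$,
\[
\int_{E_\zeta}wM^p\ve^2\le\tau_0^2\,\cI(\zeta)+C\delta^N .
\]
\end{enumerate}
Then Theorem~\ref{thm:uniform} holds with $C\tau_0\log(1/\delta)$ on the right-hand side.
\end{proposition}

\begin{proof}
By symmetry it suffices to bound $e$ from above. Let $\kappa\in(0,1/4]$ be a small constant to be chosen, and let $\tau=\tau_0/\kappa$. We take $\delta$ so small that $\tau\le1$. Define the slices
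\[
\phi_j=\min\{(e-j\tau)_+,\tau\},\qquad A_j=\cA(\phi_j),\qquad j\ge0 .
\]
Fix $j\ge1$, and put $\phi=\phi_{j-1}$ and $\zeta=K\phi/\tau$. Then $\zeta\in\fV_0$ and $0\le\zeta\le1$. In Steps 1 and 2 the constants do not depend on $\kappa$ or $j$.

\smallskip
\underline{Step 1: the part of $A_j$ outside $E_\zeta$.} Let $x\notin E_\zeta$. Then $K\phi<\tau/2$ at some point of $B_{48}(x)$. So $\phi\le3\tau/4$ on a subset of $B_{50}(x)$ of measure at least $ch^d$. On the other hand, $\phi=\tau$ wherever $\phi_j\ne0$. With $\lambda=\tau/(4h(x))$, it follows that
\[
\theta_{\phi_j}(x)\le C\big\langle\one_{\{\Delta_\phi\ge\lambda\}}\big\rangle_{50}.
\]
If $\omega_{200}\le\bar\omega$, then $M\approx M_{200}$, and $M\ve\le4\kappa\lambda$ by (H1). Otherwise $M_{200}\le4\kappa\lambda\le\lambda$. In both cases
\[
M^p\ve^2\le C\varphi_{M_{200}}(4\kappa\lambda)\le C\kappa^q\varphi_{M_{200}}(\lambda),
\]
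and Lemma~\ref{lem:chain} with $n=50$ covers all pairs with $\Delta_\phi\ge\lambda$. By Proposition~\ref{prop:local},
\[
\int_{\Omega\setminus E_\zeta}wM^p\ve^2\theta_{\phi_j}\le C\kappa^q\cG(\phi)\le C\kappa^qA_{j-1}.
\]

\smallskip
\underline{Step 2: the bound for $\cI(\zeta)$.} By \eqref{eq:K0}, $\tau|\nabla\zeta|\le C\langle\Delta_\phi\rangle_3$. If $p\ge2$, then $|\nabla u(x)|^{p-2}\Delta_\phi^2\le\varphi_M(\Delta_\phi)$. If $p<2$, then $M+\Delta_\phi\le C/(\kappa\eta)$, so $(\kappa\eta)^{2-p}\Delta_\phi^2\le C\varphi_M(\Delta_\phi)$. In both cases
\[
\tau_0^2\int w\eta^{2-q}|\nabla u|^{p-q}|\nabla\zeta|^2\le C\kappa^q\widetilde\cG(\phi)\le C\kappa^qA_{j-1}.
\]
Next let $I=\int w\zeta^2|\nabla u|^p$. Testing the local equation with $\zeta^2u\in\fV_0$ gives $I\le2\int w\zeta|\nabla\zeta||\nabla u|^{p-1}$. For $0<b\le1$, inequality \eqref{eq:young} with $\kappa=1$ then yields
\[
b\tau I\le C\int w|\nabla u|^{p-1}b\zeta\,\langle\Delta_\phi\rangle_3\le C\int w\big\langle\varphi_{|\nabla u(x)|}(\Delta_\phi)\big\rangle_3+Cb^2I .
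\]
We have $\varphi_{|\nabla u(x)|}(t)\le C\varphi_M(t)$ unless $\omega>\bar\omega$ and $0<t<M$. In that case $\varphi_{|\nabla u(x)|}(t)\le CM^p\ve^2$. So the last integral is at most $C\widetilde\cG(\phi)+C\cA(\phi)\le CA_{j-1}$. Taking $b$ to be a small multiple of $\tau$ gives $\tau^2I\le CA_{j-1}$. Altogether, $\tau_0^2\,\cI(\zeta)\le C\kappa^qA_{j-1}$.

\smallskip
\underline{Step 3: iteration.} By Steps 1 and 2 and (H2),
\[
A_j\le C\kappa^qA_{j-1}+C\delta^N\le\tfrac12A_{j-1}+C\delta^N
\]
once $\kappa$ is small. Hence $A_k\le C\delta^N$ for some $k\le C\log(1/\delta)$. Let $Z=\{e>(k+1)\tau\}$, so that $\phi_k=\tau$ on $Z$. For any admissible $U'$, Lemma~\ref{lem:spaces} and Proposition~\ref{prop:local} give
\begin{equation}\label{eq:Z}
\int_{Z\cap U'}w\le C\tau^{-p}\cE_\delta(\phi_k)\le C\delta^{N/2-2p}=C\delta^{d+2p}.
\end{equation}
Since $|e|\le1$ and $\tau\ge\delta^2$, the bound in $L^p(U';w)$ follows.

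\smallskip
\underline{Step 4: the pointwise bound.} Let $k_0(y,y')=w(y)h(y)^{-d-p}\rho(|y-y'|/h(y))$, and let $k_1(y,y')=k_0(y,y')+k_0(y',y)$. For a.e.\ $y$,
\[
\int k_1\,a\big(u_\delta(y)-u_\delta(y')\big)\,dy'=0,\qquad h(y)\int k_1\,a\big(u(y)-u(y')\big)\,dy'=L(y).
\]
Fix $x\in U$, and let $y\in B_1(x)$ be a point at which these identities and \eqref{eq:eps} hold. Suppose that $e(y)>(k+2)\tau$. For $y'\notin Z$ we then have $u_\delta(y)-u_\delta(y')\ge u(y)-u(y')+\tau$. Put $\lambda=\tau/h(y)$. Subtract the two identities, and use \eqref{eq:Z} on a neighborhood of $\overline U$. This gives
\[
w(y)\int\rho\,\big[a(\lambda-Du(y,z))-a(-Du(y,z))\big]\,dz\le|L(y)|+C\delta^{1-d-p}\delta^{d+2p}.
\]
We claim that the left side is at least $cw(y)\varphi_M(\lambda)/\lambda$, where $M=M(x)$. For $p\le2$ this follows from $|Du|\le M$. For $p>2$ and $\omega\le\bar\omega$, we have $|Du|\ge cM$ on a fixed proportion of $\{|z|<c_\rho\}$. For $p>2$ and $\omega>\bar\omega$, (H1) gives $\lambda\ge M$.

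By (H1), $\lambda\ge M\ve/(2\kappa)$. So \eqref{eq:eps} and \eqref{eq:young0} give $|L(y)|\le C\kappa^{q-1}w(y)\varphi_M(\lambda)/\lambda$. This term is absorbed if $\kappa$ was chosen small enough. We are left with $\varphi_M(\lambda)/\lambda\le C\delta^{p+1}$. But $c\delta\le\lambda\le C$ and $M\le C$, so $\varphi_M(\lambda)/\lambda\ge c\delta^p$. For small $\delta$ this is a contradiction. Hence $e\le(k+2)\tau$ a.e.\ in $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Take $\tau_0=C\delta$ with $C$ large. Property (H1) follows from $\eta|\nabla u|\le C$. By \eqref{eq:eps}, \eqref{eq:tonelli} and \eqref{eq:H2},
\[
\int_{E_\zeta}wM^p\ve^2\le C\delta^2\int w\zeta^2\cH\le C\delta^2\,\cI(\zeta),
\]
which is (H2).
\end{proof}

\section{The case of the plane}\label{sec:plane}

In this section $d=2$ and the assumptions of Theorem~\ref{thm:plane} hold. We may assume $s>1$. We use the following consequence of the hodograph expansion \cite[Theorem 2]{IM}; see also \cite[Section 2]{LM}.

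\begin{theorem}[Iwaniec--Manfredi]\label{thm:IM}
A nonconstant $p$-harmonic function $v$ in a planar domain has isolated critical points. Near a critical point $x_0$ of multiplicity $n\ge1$,
\[
|\nabla v(x)|\approx|x-x_0|^b,\qquad b=\frac{2}{\sqrt{4(1+1/n)^2(p-1)+(p-2)^2}-p}\ \ge\ \alpha_p .
\]
\end{theorem}

The inequality $p\alpha_p\ge2$ is equivalent to $(p-2)^2\ge0$. Therefore
\begin{equation}\label{eq:exponents}
2+q\alpha_p\ge2s_p>2s,\qquad \alpha_p>s-1 .
\end{equation}
All balls $B=B(x_B,R)$ below satisfy $R\le\eta(x_B)/4$. We put $M_B=\sup_B|\nabla u|$, and we call $B$ \emph{regular} if $\osc_B\nabla u\le\bar\omega M_B/2$.

\subsection{Second-order consistency}

Define
\[
\nu(x)=\inf_{|\bar b|\le1}\ \sup_{y\in B_1(x)}\ \frac1{h(x)}\int_{B_4(x)}\frac{|\nabla\eta(y')-\bar b|}{|y-y'|}\,dy' .
\]
Always $\nu\le C$, and in case (a) $\nu\le C\delta$.

\begin{lemma}\label{lem:second}
There is $n_0\ge10^3$ with the following property. If $B$ is regular, $x\in\frac14B$ and $R\ge n_0h(x)$, then $\omega,\omega_{200}\le\bar\omega$ at $x$, and
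\[
\ve(x)\le C\big((h(x)/R)^2+\delta\nu(x)\big).
\]
\end{lemma}

\begin{proof}
The first claim is immediate. For the second we may assume $M_B=1$. Put $\varrho=h(x)/R$, so that $\delta\le C\varrho$. By \eqref{eq:C1} and Schauder estimates, $R|\nabla^2u|+R^2|\nabla^3u|\le C$ on $\frac12B$. Let $y\in B_1(x)$, $\xi=\nabla u(y)$ and $H=h(y)\nabla^2u(y)=O(\varrho)$. Since $h(x')=h(y)(1+O(\delta))$, Taylor's formula gives
\[
Du(x',z)=P_t(z)+O(\varrho^2),\qquad P_t(z)=\xi\cdot z+(\tfrac12-t)\,z\cdot Hz .
\]
For $n_0$ large, $P_t$ has exactly two zeros on each circle $|z|=r\le1$, and they are nondegenerate. Near them we may use $P_t/r$ as the variable of integration. This shows that $\int\rho|P_t|^{p-2}\le C$. It also shows that $\int\rho\,a(P_t)$ and $\int\rho\,z\,a(P_t)$ are $C^2$ functions of $H$, with uniform bounds. Expanding at $H=0$ and using parity,
\begin{equation}\label{eq:P}
\begin{split}
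\int\rho\,z\,a(P_t)&=\int\rho\,z\,a(\xi\cdot z)+O(\varrho^2),\\
\int\rho\,a(P_t)&=(\tfrac12-t)\int\rho\,a'(\xi\cdot z)\,z\cdot Hz+O(\varrho^2).
\end{split}
\end{equation}

Fix $|\bar b|\le1$ and put $\bar c=h(y)\nabla\log w(y)$. Then
\begin{gather*}
\frac{w(x')/w(y)}{1+t\nabla h(x')\cdot z}=1-t(\bar c+\delta\bar b)\cdot z+O\big(\delta^2+\delta|z||\nabla\eta(x')-\bar b|\big),\\
\frac{h(y)}{h(x'(y,1,z))}=1+\delta\bar b\cdot z+O\Big(\delta|z|\int_0^1|\nabla\eta(y-rh(x')z)-\bar b|\,dr\Big).
\end{gather*}
The points at which $\nabla\eta$ is evaluated lie on the ray from $y$ in the direction $-z$. Pass to polar coordinates about $y$. The terms containing $\nabla\eta-\bar b$ then contribute to $J$ and $L$ at most $Cw\delta$ times the quantity inside the supremum defining $\nu$. Up to these terms and $O(\varrho^2)$, we find
\begin{align*}
J/w&=\int_0^1\!\!\int\rho\,z\,\big[a(P_t)-t\,(\bar c+\delta\bar b)\cdot z\;a(\xi\cdot z)\big]\,dz\,dt,\\
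L/w&=\int\rho\,\big[a(P_1)-a(P_0)-(\bar c\cdot z)\,a(\xi\cdot z)\big]\,dz .
\end{align*}
The second term in $J$ is odd in $z$. So \eqref{eq:P} and \eqref{eq:sigma} show that the two right sides are $\sigma/w+O(\varrho^2)$ and $-h\dive\sigma/w+O(\varrho^2)$. Since $\dive\sigma=0$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:medial}
In case (b), $\int_{E_\zeta\cap\{\omega\le\bar\omega\}}wM^p\nu^2\le C\delta\,\cI(\zeta)$.
\end{lemma}

\begin{proof}
The distance function satisfies $\nabla^2\eta\le\eta^{-1}\mathrm{Id}$ in the sense of distributions. So $\nabla^2\eta$ is a measure, with $|\nabla^2\eta|\le C(3/\eta-\Delta\eta)$. In the plane, $\int|f(y')||y-y'|^{-1}dy'\le C\|f\|_\infty^{1/2}\|f\|_1^{1/2}$. With the Poincar\'e inequality in $BV$, this gives $\nu(x)^2\le Ch^{-1}|\nabla^2\eta|(B_4(x))$.

On the set in question, $M^p\le C\zeta^2|V|^2$ throughout $B_4(x)$. So the integral is at most $C\delta\int w\zeta^2|V|^2\eta\,d|\nabla^2\eta|$. For $F=w\zeta^2|V|^2(\eta-1/k)_+$, integration by parts gives
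\[
\int F\,d|\nabla^2\eta|\le C\int\Big(\frac F\eta+|\nabla F|\Big)\le C\int w\big(\zeta^2\cH+\eta^2|\nabla\zeta|^2|\nabla u|^p\big)\le C\,\cI(\zeta).
\]
Now let $k\to\infty$.
\end{proof}

\subsection{A decomposition around the critical points}

For a ball $B$ of radius $R$, define
\[
\cN_B(\zeta)=R^2M_B^q\int_B|\nabla u|^{p-q}|\nabla\zeta|^2+\int_B\zeta^2|\nabla u|^p .
\]
This quantity increases with $B$.

\begin{lemma}\label{lem:step}
For each $\mu>0$ there are $c_0,\theta_0\in(0,1/4)$ and $N_0$ with the following property. Let $B$ have radius $R\le c_0\eta(x_B)$, with $M_B>0$. Then there is a family of at most $N_0$ balls $B'\subset B$, of radii $R'\in[\theta_0R,R/2]$, such that the balls $\frac14B'$ cover $\frac14B$, and:
\begin{enumerate}[\upshape(i)]
\item for every Lipschitz $\zeta$,
\[
\sum_{B'\text{ not regular}}(R')^{-2s}M_{B'}^\mu\,\cN_{B'}(\zeta)\le\tfrac12R^{-2s}M_B^\mu\,\cN_B(\zeta);
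\]
\item $M_{B'}\le(R'/R)^{s-1}M_B$ whenever $B'$ is not regular.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the claim fails for a sequence of balls, with $c_0=\theta_0=1/n$ and $N_0=n$. Rescale so that $B$ is the unit ball and $M_B=1$. The rescaled weights tend to $1$ after normalization. By \eqref{eq:C1}, a subsequence of the rescaled solutions converges in $C^1_{loc}(B)$, up to additive constants, to a $p$-harmonic function $v$. It suffices to find one finite family that works for all large $n$. We keep the notation $u$ for the $n$-th solution.

If $v$ is constant, use balls of radius $1/4$ centered in $\frac14B$. Then $M_{B'}\to0$ and $\cN_{B'}\le\cN_B$, so (i) and (ii) hold for large $n$.

Otherwise $v$ has finitely many critical points in the closure of $\frac14B$. Around each of them take the ball $B'$ of a small radius $\theta$. Cover the rest of the closure by the quarters of finitely many small balls on which $\nabla v$ is nonzero and almost constant. These balls are regular for large $n$.

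Consider one critical point and move it to the origin. By Theorem~\ref{thm:IM}, $|\nabla v|\approx|x|^b$ for $|x|\le r_0$, where $r_0\le1/4$ and $b\ge\alpha_p$. Let $\theta<r_0/4$. For $n$ large in terms of $\theta$,
\[
|\nabla u|\le C\theta^b\ \text{ in }2B',\qquad |\nabla u|\ge c|x|^b\ \text{ for }\theta\le|x|\le r_0 ,
\]
with constants that depend on $v$ but not on $\theta$. By \eqref{eq:exponents}, this gives (ii) for small $\theta$.

Let $A=2B'\setminus B'$. Integration along rays and the Cauchy--Schwarz inequality give
\[
\theta^{-2}\int_A\zeta^2\le C\log\frac1\theta\int_{\theta<|x|<r_0}|\nabla\zeta|^2+C\int_{r_0/2<|x|<r_0}\zeta^2
\le C\theta^{-b(p-q)}\log\frac1\theta\;\cN_B(\zeta).
\]
We also have
\[
\int_{B'}\zeta^2|\nabla u|^p\le C\theta^{2+bq}\int_{2B'}|\nabla u|^{p-q}|\nabla\zeta|^2+C\theta^{bp}\int_A\zeta^2 .
\]
For $p\le2$ this is the Poincar\'e inequality for $\zeta$ on $2B'$. For $p>2$ it follows by testing the equation with $\chi^2\zeta^2(u-u(0))$, where $\chi$ is a cutoff between $B'$ and $2B'$. Combining the two estimates,
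\[
\cN_{B'}(\zeta)\le C\theta^{2+bq}\log(1/\theta)\,\cN_B(\zeta).
\]
Since $2+bq>2s$ and $M_{B'}\le1$, (i) holds for small $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Fix $\mu>0$ with $s-N\mu/2>1$. We verify (H1) and (H2) with $\tau_0=C\delta^{s-N\mu/2}$. This suffices, since $\mu$ is arbitrarily small and the range of $s$ is open.

Choose balls $Q=B(x_Q,R_Q)$ with $R_Q=c_0\eta(x_Q)$, such that the balls $\frac14Q$ cover $\Omega$ and the balls $2Q$ have bounded overlap. Let $h_Q=\sup_Qh$. Then $h_Q/R_Q\approx\delta$ and $h_QM_Q\le C\delta$.

Starting from $Q$, apply Lemma~\ref{lem:step} repeatedly. Stop at a ball $B$, and call it a leaf, if
\[
\text{(1) $B$ is regular,}\qquad\text{(2) }R\le n_0h_Q/\theta_0,\qquad\text{or (3) }M_B\le\delta^NM_Q .
\]
The process is finite. All balls have radius at least $n_0h_Q$, and the quarters of the leaves cover $\frac14Q$. Sum (i) over the generations, and use $M_B>\delta^NM_Q$ for each subdivided ball. Each leaf other than $Q$ has a parent of comparable radius, and each parent has at most $N_0$ children. Therefore
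\begin{equation}\label{eq:tree}
\sum_{\text{leaves}}(h_Q/R)^{2s}\cN_B(\zeta)\le C\delta^{2s-N\mu}\cN_Q(\zeta).
\end{equation}
In the same way, (ii) gives $M_B\le C(R/R_Q)^{s-1}M_Q$ for every leaf.

\smallskip
\underline{Proof of (H1).} Let $x\in\frac14B$ for a leaf $B$, so that $B_{200}(x)\subset B$. In case (1), Lemma~\ref{lem:second} gives $\omega_{200}\le\bar\omega$ and
\[
hM\ve\le Ch_QM_B\big((h_Q/R)^{s-1}+\delta\big)\le C\delta^s .
\]
In cases (2) and (3), $hM_{200}\le h_QM_B\le C\delta^s$.

\smallskip
\underline{Proof of (H2).} On the quarter of a regular leaf, $\ve^2\le C(h_Q/R)^4+C\delta^2\nu^2$. In case (a) the second term is absorbed by the first. In case (b) we integrate it once over the union of all these quarters. By Lemma~\ref{lem:medial} it contributes at most $C\delta^3\cI(\zeta)\le C\delta^{2s}\cI(\zeta)$. The first term contributes
\[
C\int_{E_\zeta\cap\frac14B}M^p(h_Q/R)^4\le C(h_Q/R)^{2s}\cN_B(\zeta).
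\]
For a leaf of type (2), \eqref{eq:C1} gives $M^p\le C\fint_{B_{48}(x)}\zeta^2|\nabla u|^p$ on $E_\zeta$. Since $h_Q\approx R$, the integral of $M^p\ve^2$ over $E_\zeta\cap\frac14B$ obeys the same bound. The union of the quarters of the leaves of type (3) contributes at most
\[
C\delta^{Np}M_Q^p|Q|\le C\delta^N\int_{2Q}|\nabla u|^p .
\]
Now use \eqref{eq:tree}, multiply by $w(x_Q)$, and sum over $Q$. Since $R_Q^2M_Q^q\le C\eta^{2-q}$ on $Q$, we have $\sum_Qw(x_Q)\cN_Q(\zeta)\le C\cI(\zeta)$. This proves (H2).
\end{proof}

\section{Optimality of the rates}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}, item 1)]
Let $\Omega=(0,1)$ and $\Gamma=\{0,1\}$. Take $\gamma$ symmetric about $1/2$ and nondecreasing on $(0,1/2)$. Let $\beta>0$ and $b=\beta/(p-1)$, and choose the labels so that $u'=\gamma^b$. Then $w(u')^{p-1}=1$ and $\eta^j|u^{(j+1)}|\le Cu'$ for $j\le3$. Taylor's formula gives
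\[
\cE_\delta(u)-\cE_0(u)=\delta^2\int\rho|z|^{p+2}dz\int_0^1\eta^2\Big(\frac{u'''}6+\frac{p-1}8\,\frac{(u'')^2}{u'}\Big)dx+O(\delta^3).
\]
Integrating by parts, the integral in $x$ equals $-\frac b3\int_0^1\eta\eta'\gamma'\gamma^{b-1}\,dx+O(b^2)$. This is negative for small $\beta$, and $m_\delta\le\cE_\delta(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}, item 2)]
Let $\Omega$ be the unit disc, with $\Gamma=\partial\Omega$, $w=1$ and $g=u=x_1$. For $\psi\in C_c^\infty(\Omega)$, Taylor's formula and parity give
\[
\cR(\psi)=\frac{\delta^2}6\int_\Omega\eta^2\int\rho\,a(z_1)(z\cdot\nabla)^3\psi\,dz\,dx+O(\delta^3).
\]
For $\eta=(1-|x|^2)/2$ we have $(z\cdot\nabla)^3\eta^2=6|z|^2z\cdot x$. For $\eta=1-|x|$ we have $(z\cdot\nabla)^3\eta^2=6z_1z_2^2/x_1^2$ on the positive $x_1$-axis. In both cases $\int\rho\,a(z_1)(z\cdot\nabla)^3\eta^2\,dz$ is not identically zero. So we can fix $\psi$ with $|\cR(\psi)|\ge c\delta^2$. Let $U\Subset\Omega$ be a neighborhood of its support. The equation for $u_\delta$ reads
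\begin{equation}\label{eq:low}
-\cR(\psi)=\iint\rho\,\big[a(z_1+De)-a(z_1)\big]D\psi .
\end{equation}
The change of variables that defines $L$ shows that, for bounded $f$,
\begin{equation}\label{eq:lin}
\Big|\iint\rho f(z)\,De\,D\psi\Big|\le C\|f\|_\infty\|e\|_{L^1(U)} .
\end{equation}
Indeed, the analogue of $L$ for $\psi$ is $O(\delta)$, and $h\ge c\delta$ on $U$. For $p=2$ this proves the claim.

Let $p<2$ and $\eta=(1-|x|^2)/2$. Suppose that $\|e\|_{L^\infty(U)}=o(\delta^2)$ along a sequence. Then $De=o(\delta)$ wherever $D\psi\neq0$. Fix $t>0$. By linearization and \eqref{eq:lin}, the part of \eqref{eq:low} with $|z_1|>t$ is $o(\delta^2)$. For the rest, we use
\[
|a(z_1+De)-a(z_1)|\le C\varphi_{|z_1|}(|De|)^{1/2}|z_1|^{(p-2)/2}.
\]
So the part with $|z_1|\le t$ is at most $C\cG(e)^{1/2}t^{(p-1)/2}$. Every ball is regular, so Lemma~\ref{lem:second} gives $\ve\le C\delta^2$, and Proposition~\ref{prop:local} gives $\cG(e)\le C\delta^4$. For small $t$ this contradicts $|\cR(\psi)|\ge c\delta^2$.
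\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}, item 3)]
In the unit disc, prescribe the label $1$ at $(\pm\frac12,0)$ and the label $-1$ at $(0,\pm\frac12)$. Take $\beta=0$, which exceeds $d-p$.

\smallskip
\underline{Step 1: the local solution near the origin.} By uniqueness, $u$ is even in each variable and odd under their exchange. So $\nabla u(0)=0$, and $u$ vanishes on the diagonals. The function $\operatorname{sgn}(x_1^2-x_2^2)|u|$ is also a minimizer. By uniqueness and the strong maximum principle, $u>0$ in the sector $\{|x_2|<x_1\}$.

There is a $C^1$ $p$-harmonic function $v_0$, homogeneous of degree $1+\alpha_p$, that is positive in this sector and vanishes on its sides \cite{Aro}. On a small circle about the origin, $\nabla u\ne0$. So $u$ has nonzero tangential derivative at the ends of the arc lying in the sector, and $u\ge cv_0$ on that arc. By comparison, $u\ge cv_0$ in the sector near the origin. Theorem~\ref{thm:IM} now forces $|\nabla u(x)|\approx|x|^{\alpha_p}$ near $0$.

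\smallskip
\underline{Step 2: blow-up.} Let $U$ be a small disc about $0$. Suppose that $\|e\|_{L^\infty(U)}=o(\delta^{1+\alpha_p})$ along a sequence, and put $r=h(0)$. By \eqref{eq:C1}, a subsequence of $r^{-1-\alpha_p}u(r\,\cdot)$ converges in $C^1_{loc}(\R^2)$ to a function $v$ with $|\nabla v(y)|\approx|y|^{\alpha_p}$. The functions $r^{-1-\alpha_p}u_\delta(r\,\cdot)$ converge to $v$ in $L^\infty_{loc}$, and the rescaled horizons tend to $1$. Passing to the limit in the weak equation for $u_\delta$ gives
\[
\int\rho\,a\big(v(y+z)-v(y)\big)\,dz=0\qquad\text{for all }y\in\R^2 .
\]
Differentiate in $y$. The function $z\mapsto\rho(|z|)$ has bounded variation, so we may integrate by parts in $z$:
\[
\nabla v(y)\int\rho\,a'\big(v(y+z)-v(y)\big)\,dz=-\int a\big(v(y+z)-v(y)\big)\,d(\nabla\rho)(z).
\]
The right side is locally Lipschitz in $y$, and it vanishes at $y=0$ because $\nabla v(0)=0$. The integral on the left is continuous and positive. Hence $|\nabla v(y)|\le C|y|$ near $0$. This contradicts $\alpha_p<1$.
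\end{proof}

\section{Conclusion}

The weighted nonlocal learning problem is well-posed exactly when the local one is, and its minimum value is second-order accurate for every $p$, on every bounded domain. The accuracy of the minimizers is limited by the critical points of the local solution. In the plane, this limitation is measured by the exponent $\alpha_p$.

Two obstacles account for the open cases in Remark~\ref{rem:open}. The ridges of the distance function produce the exponent $3/2$ in Lemma~\ref{lem:medial}, and going beyond it appears to require a corrector along them. For $d\ge3$, Lemma~\ref{lem:step} would need a description of the critical set to replace Theorem~\ref{thm:IM}. We have not addressed rates for the underlying graph problem.

\end{document}
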